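\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title[WRT invariants and homological blocks: a short proof]{Witten--Reshetikhin--Turaev Invariants and Homological Blocks for Unimodular Plumbing H-Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori--Murakami proved that the Witten--Reshetikhin--Turaev (WRT) invariants of unimodular H-graphs are radial limits of homological blocks, and Murakami extended this to all negative definite plumbing trees. The hard part of these proofs is to show that the colours at which the WRT summand can have poles do not contribute. In this paper, we give a short proof. We first cut the graph at the vertices carrying such colours. A change of sign produces a zero from each piece attached by a single edge, and the zeros outnumber the poles because a tree has Euler characteristic one. We then write the homological block in terms of Gaussian integrals, for which this count suffices. The proof uses no asymptotic expansion, no induction on the graph and no arithmetic of the weights. It also yields Murakami's general theorem.
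\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The description of Witten--Reshetikhin--Turaev (WRT) invariants as radial limits of $q$-series goes back to Lawrence--Zagier~\cite[Theorem~1]{LZ}, who treated the Poincar\'e homology sphere. Hikami~\cite[Theorem~9]{H} treated Brieskorn homology spheres. Gukov--Pei--Putrov--Vafa attached $q$-series called homological blocks to every negative definite plumbing tree and predicted a limit formula for them~\cite[Conjecture~2.1 and~(A.28)]{GPPV}. For Seifert fibered homology spheres, the formula is due to Andersen--Misteg\aa rd~\cite{AM} and Fuji--Iwaki--Murakami--Terashima~\cite{FIMT}.

Mori--Murakami~\cite[Theorem~1.1]{MM} proved the formula for unimodular H-graphs. They reduce both sides to sums of rank two, apply the Euler--Maclaurin formula in two variables, and remove the unwanted terms by five vanishing statements for weighted Gauss sums~\cite[Proposition~4.2]{MM}. Murakami proved the formula for a larger class of homology spheres~\cite{M1} and then for all negative definite trees~\cite{M2}. The last proof uses a weighted Euler--Maclaurin formula in several variables to compare the blocks with a meromorphic function, and controls this function at the origin by induction along a sequence of pruned trees.

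In this paper, we replace the vanishing statements and the induction by a parity argument, and the Euler--Maclaurin expansions by two inequalities for the sine function.

The setting is the following. Let $\Gamma$ be a tree with vertex set $V$ and integer weights $w_v$, and put $N:=|V|$. Its linking matrix $W$ has diagonal entries $w_v$, and its $(u,v)$-entry for $u\ne v$ is $1$ if $u,v$ are adjacent and $0$ otherwise. We always assume that $W$ is negative definite, and we call $\Gamma$ \emph{unimodular} if $|\det W|=1$. An \emph{H-graph} is the case $V=\{1,\dots,6\}$ with edges
\[
\{1,2\},\quad\{1,3\},\quad\{1,4\},\quad\{2,5\},\quad\{2,6\}.
\]
Let $M_3(\Gamma)$ be the plumbed $3$-manifold. For $k\ge2$, let $\tau_k$ be the $\mathrm{SU}(2)$ WRT invariant with $\tau_k(S^3)=1$. We write $\bm e(x):=\ee^{2\pi\ii x}$, $\zeta_k:=\bm e(1/k)$ and
\[
d_v:=2-\deg(v),\quad \delta:=(\deg(v))_{v\in V},\quad
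\Delta:=-\frac14\sum_{v\in V}(w_v+3),\quad Q(l):=-\frac14\,l^\top W^{-1}l.
\]
For $b\in(2\Z^V+\delta)/2W\Z^V$ and $0<|q|<1$, the homological block is
\begin{equation}\label{eq:block}
\widehat Z_b(q):=q^{\Delta}\;\mathrm{v.p.}\!\int_{|z_v|=1,\ v\in V}
\Bigg(\sum_{l\in 2W\Z^V+b}q^{Q(l)}z^l\Bigg)
\prod_{v\in V}\big(z_v-z_v^{-1}\big)^{d_v}\frac{\mathrm dz_v}{2\pi\ii z_v},
\end{equation}
where $z^l:=\prod_v z_v^{l_v}$ and $\mathrm{v.p.}$ is the principal value (see Section~\ref{subsec:blocks}). A unimodular tree has only one block, denoted by $\widehat Z_\Gamma(q)$.\footnote{For an H-graph, $\Delta=(-18-w_1-\dots-w_6)/4$, as in \cite{GPPV} and in \cite[Definition~2.1 and Proposition~2.3]{MM}. The sign of $18$ is misprinted in \cite[(1.1)]{MM}.} For $q=\zeta_k\ee^{-t}$ and $r\in\Q$, the power $q^r$ means $\bm e(r/k)\ee^{-rt}$.

Our aim is a new proof of the following theorem, whose H-graph case is \cite[Theorem~1.1]{MM}.

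\begin{Theorem}\label{thm:main}
Let $\Gamma$ be a unimodular H-graph, or more generally a unimodular tree. For every $k\ge2$, the limit below exists and
\[
\tau_k(M_3(\Gamma))=\frac1{2\big(\zeta_{2k}-\zeta_{2k}^{-1}\big)}\lim_{t\to+0}\widehat Z_\Gamma\big(\zeta_k\ee^{-t}\big).
\]
\end{Theorem}

Up to a constant, the WRT invariant is a sum $T$ over the colourings $n\in(\Z/2k\Z)^V$ which avoid the colours $0$ and $k$. We shift the argument of the summand by a variable $x$ and sum over \emph{all} colourings to get a meromorphic function $G(x)$. The proof then has two steps.
\begin{enumerate}
\item[\emph{Step} 1.] We show that $G(\eps y)-T$ is at most $\eps$ times a polynomial in $|y|$ when $\operatorname{Im}y_v=\pm1$ for all $v$ (Proposition~\ref{prop:key}). The extra colourings are handled by cutting $\Gamma$ at the vertices coloured $0$ or $k$ and replacing $n$ by $-n$ on one piece at a time.
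\item[\emph{Step} 2.] By completing the square, we express $\widehat Z_\Gamma\big(\zeta_k\ee^{-\eps^2}\big)$ through Gaussian integrals of $G(\eps y)$ over exactly these $y$ (Lemma~\ref{lem:integral}).
\end{enumerate}
We quote only the surgery formula for $\tau_k$, which is also the starting point of~\cite{MM}, and the value of one classical Gauss sum.

Several ingredients come from earlier work. The passage from $W$ to $W^{-1}$ by a Gauss sum is in \cite[Appendix~A]{GPPV}. The idea of reading the limit off a meromorphic function such as $G$, and of weighing zeros coming from leaves against poles, is in \cite{M1,M2}; there the leaves are summed out by reciprocity. Step~2 is the WRT analogue of the integral representation of Misteg\aa rd--Murakami~\cite[Theorem~1.3]{MiM} for non-semisimple invariants, in whose setting no summand has a pole at the origin. What we believe to be new is Step~1: the cutting argument, and the bound on contours at distance $\eps$ from the poles, which makes any finer knowledge of $G$ unnecessary.

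Step~1 does not use the determinant of $W$. Hence a few more lines recover the general theorem.

\begin{Theorem}[{\cite[Theorem~1.2]{M2}}]\label{thm:general}
For any negative definite plumbing tree $\Gamma$ and any $k\ge2$, put
\[
\kappa(l):=\frac1{\sqrt{|\det W|}}\sum_{a\in\Z^V/W\Z^V}\bm e\big({-}k\,a^\top W^{-1}a-a^\top W^{-1}l\big).
\]
Then
\[
\tau_k(M_3(\Gamma))=\frac1{2\big(\zeta_{2k}-\zeta_{2k}^{-1}\big)}\lim_{t\to+0}
\sum_{b\in(2\Z^V+\delta)/2W\Z^V}\kappa(b)\,\widehat Z_b\big(\zeta_k\ee^{-t}\big).
\]
\end{Theorem}

Section~\ref{sec:pre} recalls the two invariants and Section~\ref{sec:notation} fixes notation. Steps~1 and~2 are carried out in Sections~\ref{sec:Gauss} and~\ref{sec:limit}. The theorems are deduced in Section~\ref{sec:WRT}.

\section{Preliminaries}\label{sec:pre}

In this section, we put both invariants in the form in which we use them.

\subsection{Witten--Reshetikhin--Turaev invariants}

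Let $R:=(\Z/2k\Z)\smallsetminus\{0,k\}$. For a negative definite tree, the surgery formula of Reshetikhin--Turaev~\cite{RT} reads as follows \cite[(A.10)]{GPPV}:
\begin{equation}\label{eq:WRT}
\tau_k(M_3(\Gamma))=\frac{\bm e(\Delta/k)}{2\big(\zeta_{2k}-\zeta_{2k}^{-1}\big)}\cdot\frac T\gamma,
\qquad \gamma:=\bm e(-N/8)(2k)^{N/2},
\end{equation}
where
\[
T:=\sum_{n\in R^V}\ \prod_{v\in V}\zeta_{4k}^{w_vn_v^2}\big(\zeta_{2k}^{n_v}-\zeta_{2k}^{-n_v}\big)^{d_v}
\prod_{\text{edges }\{u,v\}}\frac{\zeta_{2k}^{n_un_v}-\zeta_{2k}^{-n_un_v}}2.
\]
The last product is the average of $\prod\sigma_{uv}\zeta_{2k}^{\sigma_{uv}n_un_v}$ over all signs $\sigma_{uv}=\pm1$ on the edges. On a tree we can write $\sigma_{uv}=\sigma_u\sigma_v$ with $\sigma_v=\pm1$. The substitution $n_v\mapsto\sigma_vn_v$ then removes all the signs, because $\prod\sigma_{uv}=\prod_v\sigma_v^{d_v}$. This gives the form \cite[(A.12)]{GPPV}:
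\begin{equation}\label{eq:T}
T=\sum_{n\in R^V}\bm e\bigg(\frac{n^\top Wn}{4k}\bigg)\prod_{v\in V}\big(\zeta_{2k}^{n_v}-\zeta_{2k}^{-n_v}\big)^{d_v}.
\end{equation}

\subsection{Homological blocks}\label{subsec:blocks}

In each variable, the principal value in \eqref{eq:block} is the mean of the integrals over a circle slightly inside and a circle slightly outside $|z_v|=1$. For simple poles, and so for H-graphs, this is the usual Cauchy principal value.

For $\nu\in\{\pm1\}^V$, the binomial series gives an absolutely convergent expansion
\begin{equation}\label{eq:Laurent}
\prod_{v\in V}\big(z_v-z_v^{-1}\big)^{d_v}=\sum_{l\in2\Z^V+\delta}c_\nu(l)z^l
\qquad\text{for }0<|z_v|^{\nu_v}<1\quad(v\in V).
\end{equation}
The theta series in \eqref{eq:block} converges absolutely on $(\C^\times)^V$, and integration over a torus extracts the constant term in $z$. Since $Q(-l)=Q(l)$, we get for unimodular $\Gamma$
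\begin{equation}\label{eq:average}
\widehat Z_\Gamma(q)=\frac{q^\Delta}{2^N}\sum_{\nu\in\{\pm1\}^V}Z_\nu(q),
\qquad Z_\nu(q):=\sum_{l\in2\Z^V+\delta}c_\nu(l)q^{Q(l)}.
\end{equation}

\subsection{A classical Gauss sum}

Milgram's formula \cite[Appendix~4]{MH} states that an even non-degenerate lattice $L$ of signature $\sigma$ with dual lattice $L'$ satisfies $\sum_{x\in L'/L}\bm e(\langle x,x\rangle/2)=|L'/L|^{1/2}\bm e(\sigma/8)$. If $|\det W|=1$, then $L=\Z^V$ with Gram matrix $2kW$ has $L'=\frac1{2k}\Z^V$ and $\sigma=-N$. Hence
\begin{equation}\label{eq:Gauss}
\sum_{n\in(\Z/2k\Z)^V}\bm e\bigg(\frac{n^\top Wn}{4k}\bigg)=\gamma.
\end{equation}

\section{Notation}\label{sec:notation}

From now on we fix $\Gamma$, $k$ and $\nu\in\{\pm1\}^V$. Let $s(\theta):=\ee^{\ii\theta}-\ee^{-\ii\theta}$. For $n\in(\Z/2k\Z)^V$ and $x\in\C^V$, we put
\[
g(n):=\bm e\bigg(\frac{n^\top Wn}{4k}\bigg),\qquad
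G(x):=\sum_{n\in(\Z/2k\Z)^V}g(n)\prod_{v\in V}s\Big(\frac{\pi n_v}k+x_v\Big)^{d_v}.
\]
By \eqref{eq:T}, the terms of $G$ with $n\in R^V$ add up to $T$ at $x=0$.

The variables $\eps$ and $y$ range over $0<\eps\le1$ and $y\in\R^V+\ii\nu$. In particular $|y|\ge1$. We write $O^*(\eps^r)$ for a function of $(\eps,y)$ bounded in absolute value by $K|y|^K\eps^r$, where $K$ is independent of $\eps$ and $y$. Thus $O^*(\eps^r)\,O^*(\eps^{r'})=O^*(\eps^{r+r'})$.

For $A\subset V$, let $d(A):=\sum_{v\in A}d_v$. If $A$ spans a subtree, then this subtree has $|A|-1$ edges, and therefore
\begin{equation}\label{eq:Euler}
d(A)=2-\#\{\text{edges joining $A$ to $V\smallsetminus A$}\}.
\end{equation}
In particular, $d(V)=2$.

\section{An estimate of weighted Gauss sums}\label{sec:Gauss}

In this section, we show that the colours $0$ and $k$ are negligible in $G$. Unimodularity is not assumed.

\subsection{Main result in this section}

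\begin{prop}\label{prop:key}
We have $G(\eps y)=T+O^*(\eps)$.
\end{prop}

\subsection{A proof of Proposition~\ref{prop:key}}

We begin with a single factor.

\begin{lem}\label{lem:sine}
For $m,d\in\Z$ and $v\in V$, we have
\[
s\Big(\frac{\pi m}k+\eps y_v\Big)^d=
\begin{cases}
O^*(\eps^d)&\text{if }k\mid m,\\
s(\pi m/k)^d+O^*(\eps)&\text{if }k\nmid m.
\end{cases}
\]
\end{lem}

\begin{proof}
By taking powers, it suffices to treat $d=\pm1$. Put $\alpha:=s(\pi m/k)$ and $\beta:=s(\pi m/k+\eps y_v)$. Since $\operatorname{Im}y_v=\pm1$, and since $|s'(\theta)|\le4$ for $|\operatorname{Im}\theta|\le1$, we have
\[
|\beta|\ge\ee^{\eps}-\ee^{-\eps}\ge2\eps,\qquad|\beta-\alpha|\le4\eps|y|.
\]
If $k\mid m$, then $\alpha=0$ and these inequalities are the claim. If $k\nmid m$, then $\alpha\ne0$ and the second inequality is the claim for $d=1$. Together they give $|\alpha/\beta|\le1+2|y|$. Hence $\beta^{-1}=O^*(1)$ and $\beta^{-1}-\alpha^{-1}=(\alpha-\beta)/(\alpha\beta)=O^*(\eps)$.
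\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We group the terms of $G(\eps y)$ according to the set $S:=\{v\in V\mid n_v\in\{0,k\}\}$ and the restriction $m:=n|_S\in\{0,k\}^S$. By Lemma~\ref{lem:sine}, the group with $S=\varnothing$ has sum $T+O^*(\eps)$. We claim that each of the other groups has sum $O^*(\eps^2)$.

Fix $S\ne\varnothing$ and $m$. Let $C$ run over the vertex sets of the connected components of $\Gamma\smallsetminus S$, and let $W_{AB}$ denote the $A\times B$ block of $W$. No edge joins two different components, so the sum of the group is
\begin{equation}\label{eq:factor}
\bm e\bigg(\frac{m^\top W_{SS}m}{4k}\bigg)\prod_{v\in S}s\Big(\frac{\pi m_v}k+\eps y_v\Big)^{d_v}\prod_CG_C(\eps y),
\end{equation}
where
\[
G_C(x):=\sum_{n\in R^C}\bm e\bigg(\frac{n^\top W_{CC}n}{4k}\bigg)(-1)^{n^\top W_{CS}m/k}
\prod_{v\in C}s\Big(\frac{\pi n_v}k+x_v\Big)^{d_v}.
\]
The edges from $C$ to $S$ contribute only a sign here, because $m/k$ is an integer vector.

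By Lemma~\ref{lem:sine}, $G_C(\eps y)=G_C(0)+O^*(\eps)$. The first two factors of the summand are even in $n$ and $s$ is odd, so the substitution $n\mapsto-n$ gives
\[
G_C(0)=(-1)^{d(C)}G_C(0).
\]
Since $\Gamma$ is connected, some edge joins $C$ to $S$, and so $d(C)\le1$ by \eqref{eq:Euler}. If $d(C)=1$, then $G_C(0)=0$ and $G_C(\eps y)=O^*(\eps)$. If $d(C)\le0$, we simply use $G_C(\eps y)=O^*(1)$ and $\eps\le1$. In both cases
\[
G_C(\eps y)=O^*\big(\eps^{d(C)}\big).
\]
The factor of a vertex $v\in S$ in \eqref{eq:factor} is $O^*(\eps^{d_v})$ by Lemma~\ref{lem:sine}. The exponents add up to $d(S)+\sum_Cd(C)=d(V)=2$, which proves the claim.
\end{proof}

\begin{rem}
For an H-graph and $S=\{1\}$, the vertex $1$ contributes $\eps^{-1}$, and each of the pieces $\{3\}$, $\{4\}$, $\{2,5,6\}$ contributes $\eps$. For $S=\{1,2\}$, the two poles contribute $\eps^{-2}$ and the four leaves contribute $\eps^4$.
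\end{rem}

\section{A limit value of a partial theta function}\label{sec:limit}

In this section, $\Gamma$ is unimodular, and we find the radial limit of the series $Z_\nu$ in \eqref{eq:average}. Let
\[
\rho(y):=\pi^{-N/2}|\det W|^{1/2}\,\ee^{y^\top Wy}.
\]
As $W$ is negative definite, $\rho$ is a Gaussian probability density on $\R^V$. It has Gaussian decay on every translate of $\R^V$ in $\C^V$, and by Cauchy's theorem its integral over any such translate is~$1$.

\begin{lem}\label{lem:integral}
We have
\[
Z_\nu\big(\zeta_k\ee^{-\eps^2}\big)=\frac1\gamma\int_{\R^V+\ii\nu}\rho(y)\,G(\eps y)\,\mathrm dy.
\]
\end{lem}

\begin{proof}
For $l\in\Z^V$, completing the square gives
\[
g(n)\,\ee^{\pi\ii l^\top n/k}=\bm e(Q(l)/k)\,g\big(n+W^{-1}l\big),\qquad
\rho(y)\,\ee^{\ii\eps l^\top y}=\ee^{-\eps^2Q(l)}\rho\Big(y+\frac{\ii\eps}2W^{-1}l\Big).
\]
We sum the first identity, using $W^{-1}l\in\Z^V$ and \eqref{eq:Gauss}, and we integrate the second:
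\begin{align}
\sum_{n\in(\Z/2k\Z)^V}g(n)\,\ee^{\pi\ii l^\top n/k}&=\gamma\,\bm e(Q(l)/k),\label{eq:finite}\\
\int_{\R^V+\ii\nu}\rho(y)\,\ee^{\ii\eps l^\top y}\,\mathrm dy&=\ee^{-\eps^2Q(l)}.\label{eq:continuous}
\end{align}
For $y\in\R^V+\ii\nu$, the numbers $z_v=\ee^{\ii(\pi n_v/k+\eps y_v)}$ satisfy $|z_v|^{\nu_v}=\ee^{-\eps}<1$. Thus \eqref{eq:Laurent} and \eqref{eq:finite} give
\[
G(\eps y)=\gamma\sum_{l\in2\Z^V+\delta}c_\nu(l)\,\bm e(Q(l)/k)\,\ee^{\ii\eps l^\top y}.
\]
This series converges absolutely, and the absolute values of its terms do not depend on $y$. Hence we may integrate it against $\rho$ term by term, and \eqref{eq:continuous} gives the lemma.
\end{proof}

\begin{prop}\label{prop:limit}
We have $Z_\nu\big(\zeta_k\ee^{-\eps^2}\big)=T/\gamma+O(\eps)$ as $\eps\to+0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:integral} and Proposition~\ref{prop:key},
\[
\Big|\gamma Z_\nu\big(\zeta_k\ee^{-\eps^2}\big)-T\Big|
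=\bigg|\int_{\R^V+\ii\nu}\rho(y)\big(G(\eps y)-T\big)\,\mathrm dy\bigg|
\le K\eps\int_{\R^V+\ii\nu}|\rho(y)|\,|y|^K\,\mathrm dy.
\]
The last integral is finite and independent of $\eps$.
\end{proof}

\section{Witten--Reshetikhin--Turaev invariants}\label{sec:WRT}

In this section, we deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:limit}, each of the $2^N$ series $Z_\nu(\zeta_k\ee^{-t})$ tends to $T/\gamma$ as $t\to+0$. By \eqref{eq:average}, $\widehat Z_\Gamma(\zeta_k\ee^{-t})$ tends to $\bm e(\Delta/k)\,T/\gamma$. By \eqref{eq:WRT}, this number is $2\big(\zeta_{2k}-\zeta_{2k}^{-1}\big)\tau_k(M_3(\Gamma))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The function $\kappa$ is even and periodic modulo $W\Z^V$. Hence \eqref{eq:average} holds with $\sum_b\kappa(b)\widehat Z_b(q)$ on the left if we put $Z_\nu(q):=\sum_l\kappa(l)c_\nu(l)q^{Q(l)}$. In place of \eqref{eq:finite}, we use the reciprocity formula for Gauss sums \cite[Theorem~1]{DT}. For a negative definite integral symmetric matrix $W$ and $l\in\Z^V$, it states that
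\[
\sum_{n\in(\Z/2k\Z)^V}g(n)\,\ee^{\pi\ii l^\top n/k}
=\frac\gamma{\sqrt{|\det W|}}\sum_{a\in\Z^V/W\Z^V}\bm e\bigg({-}k\Big(a+\frac l{2k}\Big)^{\!\top}W^{-1}\Big(a+\frac l{2k}\Big)\bigg).
\]
The right-hand side equals $\gamma\,\kappa(l)\,\bm e(Q(l)/k)$. In Section~\ref{sec:limit}, unimodularity was used only for \eqref{eq:finite}. Therefore Lemma~\ref{lem:integral} and Proposition~\ref{prop:limit} hold for the new $Z_\nu$ with the same proofs, and we conclude by \eqref{eq:WRT} as before.
\end{proof}

\begin{rem}
Both limits also hold non-tangentially. Let $t=u\eps^2$ with $|u|=1$ and $\operatorname{Re}u\ge c$ for a fixed $c>0$, and replace $\rho(y)$ by $\rho_u(y):=u^{-N/2}\rho\big(u^{-1/2}y\big)$, with principal branches. Then \eqref{eq:continuous} holds with $\ee^{-tQ(l)}$ on the right, so Lemma~\ref{lem:integral} represents $Z_\nu(\zeta_k\ee^{-t})$. For $x\in\R^V$ we have $|\rho_u(x+\ii\nu)|\le K'\ee^{c\,x^\top Wx+K'|x|}$ with $K'$ independent of $u$. Thus the estimate in Proposition~\ref{prop:limit} is uniform in $u$.
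\end{rem}

\end{document}
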